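\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nB}{\nabla_{\!B}}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\title{A short proof of the closed range property for multi-parameter identification from internal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bretin, Kacedan and Seppecher showed that the operator $\mu\mapsto\nabla\mu+B\cdot\mu$ has closed range from $L^2(\Omega)$ to $H^{-1}(\Omega)$ when $B\in L^p(\Omega)$, $p>d$. This article gives a self-contained proof of about one page, valid on every bounded Lipschitz domain. The operator is tested against a single convolution, which is estimated by Plancherel's theorem and Young's inequality. Ne\v{c}as' inequality is not assumed: it comes out as the case $B=0$.

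We also shorten the description of the null space by conservative tensor fields, using a Harnack inequality with a proof of a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

In this work, we consider the first-order system
\begin{equation}\label{eq:system}
\nabla\mu+B\cdot\mu=F\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz domain, $\mu$ takes values in $\R^n$, and $B$ is a third-order tensor field of class $L^p$ with $p>d$. No boundary condition is imposed.

Bretin, Kacedan and Seppecher \cite{BKS} reduce to \eqref{eq:system} the recovery of $n$ elastic moduli from internal displacements. Their stability analysis rests on one theorem \cite[Theorem 3.1]{BKS}: the left-hand side of \eqref{eq:system} defines an operator with closed range from $L^2$ to $H^{-1}$. Our purpose is to prove this theorem in a simpler way. We treat their second main result, on the dimension of the null space, as well.

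\subsection{Scientific context}

The case of a single modulus was studied in \cite{ABMS}, and \cite{BKS} extends that analysis to several moduli. The proof in \cite{BKS} combines the compact embedding of $L^2$ into $H^{-1}$, a smooth approximation of $B$, a product rule in $H^{-1}$, and the bound
\begin{equation}\label{eq:necas}
\norm{\mu}{L^2(\Omega)}\le C\big(\norm{\nabla\mu}{H^{-1}(\Omega)}+\norm{\mu}{H^{-1}(\Omega)}\big).
\end{equation}
The last ingredient is invoked there in the form of an identity, which is valid on $\R^d$. On a Lipschitz domain, \eqref{eq:necas} is a theorem of Ne\v{c}as \cite{Necas}.

One may condense that proof by observing that $\mu\mapsto B\cdot\mu$ is compact and quoting Peetre's lemma \cite{Peetre}. This leaves the difficulty where it was, since for $B=0$ the theorem to be proved is itself a form of \eqref{eq:necas}. Complete proofs of \eqref{eq:necas} can be found in \cite{Bramble,BF,Schweizer}. Another route is to decompose $\Omega$ into star-shaped pieces and to use Bogovski\u{\i}'s right inverse of the divergence \cite{Bog}. Dur\'an \cite{Duran} proved its $L^2$ continuity by the Fourier transform, splitting the operator into two parts that are estimated separately.

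The proof below does not pass through \eqref{eq:necas}. Its starting point is that one need not invert the divergence exactly: an error given by a smooth kernel disappears along weakly convergent sequences. A plain convolution is then enough, and the term $B\cdot\mu$ costs one application of Young's inequality. We use no singular integral theory, flattening of the boundary, extension operator, partition of unity, compact Sobolev embedding or approximation of $B$.

The tools have a long history. Kernels supported in a cone, and the differentiation of a mollifier with respect to its scale, belong to the integral representations of Smith \cite{Smith} and Muramatu \cite{Muramatu}. Our kernel is a truncated form of the conic solution operator of Oh and Tataru \cite{OT}. Isett, Mao, Oh and Tao \cite{IMOT} develop such operators for general overdetermined systems. They obtain Poincar\'e-type inequalities in negative norms, bound null spaces by transport along curves, and announce results for rough coefficients on Lipschitz domains. The Fourier bound \eqref{eq:b} below is essentially \cite[Lemma 2.3]{Duran}, and our final contradiction argument is the usual one for Peetre's lemma. What we contribute is the short direct proof obtained by combining these ideas.

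\subsection{The weak formulation}

We fix $d<p<\infty$; since $\Omega$ is bounded, the closed range theorem for $p=\infty$ follows. Define $p'$ and $q$ by $1/p'=1-1/p$ and $1/q=1/2-1/p$. The space $H^1_0(\Omega)$ carries the norm $\norm{\nabla\,\cdot}{L^2}$, and $H^{-1}(\Omega)$ is its dual. Pointwise norms of vectors and tensors are Euclidean.

We view $B\in L^p(\Omega,\R^{n\times d\times n})$ as $d$ matrix fields $B_1,\dots,B_d$ of size $n\times n$, and write $\nB\mu:=(\partial_j\mu+B_j\mu)_{1\le j\le d}$. For $\mu\in L^2(\Omega,\R^n)$ and $V=(V_1,\dots,V_d)$ with $V_j\in H^1_0(\Omega,\R^n)$, this means
\begin{equation}\label{eq:weak}
\langle\nB\mu,V\rangle=\sum_{j=1}^d\int_\Omega\big(B_j\mu\cdot V_j-\mu\cdot\partial_jV_j\big).
\end{equation}
By H\"older's inequality and the embedding $H^1_0\hookrightarrow L^q$, the operator $\nB:L^2\to H^{-1}$ is bounded, and
\begin{equation}\label{eq:cont}
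\norm{\nB\mu-\nabla_{\!B'}\mu}{H^{-1}}\le C\norm{B-B'}{L^p}\norm{\mu}{L^2}.
\end{equation}
The null space of an operator $A$ is denoted by $N(A)$.

\subsection{Paper outline}

Section \ref{sec:expanded} links $\nB$ to the inverse problem. Section \ref{sec:closed} states the closed range theorem and its consequences for stability. The proof is in Subsection \ref{sec:proof}, which relies on nothing earlier except \eqref{eq:weak} and the boundedness of $\nB$. Section \ref{sec:kernel} deals with the null space. No result of \cite{BKS} is used.

\section{From the inverse problem to the first-order system}\label{sec:expanded}

The identification problem of \cite{BKS} reads $A_T\mu=f$, where
\[
A_T\mu:=-\sum_{\ell=1}^d\partial_\ell(T_\ell\,\mu)
\]
and the $m\times n$ matrix fields $T_\ell$ depend linearly on the measured strains. The hypothesis made there is that $T$ is of class $W^{1,p}$ and has a left inverse of the same class:
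\begin{equation}\label{eq:H}
T_\ell\in W^{1,p}(\Omega,\R^{m\times n}),\qquad S_j\in W^{1,p}(\Omega,\R^{n\times m}),\qquad S_jT_\ell=\delta_{j\ell}I_n .
\end{equation}
As $T$ is then bounded, $A_T$ is bounded from $L^2$ to $H^{-1}$. We need only the following consequence of the reduction in \cite[Section 2]{BKS}.

\begin{proposition}\label{prop:dom}
Assume \eqref{eq:H} and set $B_j:=S_j\sum_\ell\partial_\ell T_\ell\in L^p$. There is a constant $C$ such that $\norm{\nB\mu}{H^{-1}}\le C\norm{A_T\mu}{H^{-1}}$ for all $\mu\in L^2(\Omega,\R^n)$.
\end{proposition}

\begin{proof}
Given $V_j\in C_c^\infty(\Omega,\R^n)$, put $v:=\sum_jS_j^{\top}V_j\in H^1_0$. Then $T_\ell^\top v=V_\ell$, so that
\[
\langle A_T\mu,v\rangle=\sum_\ell\int_\Omega\mu\cdot\big(\partial_\ell V_\ell-(\partial_\ell T_\ell)^\top v\big)=-\langle\nB\mu,V\rangle .
\]
Moreover $\norm{\nabla v}{L^2}\le\norm{S}{L^\infty}\norm{\nabla V}{L^2}+\norm{\nabla S}{L^p}\norm{V}{L^q}\le C\norm{\nabla V}{L^2}$.
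\end{proof}

\begin{remark}
The inclusion $N(A_T)\subset N(\nB)$ can be strict when $m>nd$. For $d=2$ and $n=1$, take $T_1=(1,0,x_1)^\top$, $T_2=(0,1,0)^\top$, $S_1=(1,0,0)$ and $S_2=(0,1,0)$. Then $B=0$ but $A_T1\neq0$. For this reason we do not identify the two null spaces.
\end{remark}

\section{Closed range and stability in $L^2$}\label{sec:closed}

We first state the theorem and apply it to the inverse problem. The proof closes the section.

\subsection{The closed range theorem}

\begin{theorem}\label{theo:main}
Let $B\in L^p(\Omega,\R^{n\times d\times n})$ with $p>d$. There exists $c>0$ such that
\begin{equation}\label{eq:main}
\forall\mu\in N(\nB)^\perp,\qquad\norm{\mu}{L^2(\Omega)}\le c\,\norm{\nabla\mu+B\cdot\mu}{H^{-1}(\Omega)}.
\end{equation}
Thus $\nB:L^2(\Omega,\R^n)\to H^{-1}(\Omega,\R^{n\times d})$ has closed range.

More generally, let $A$ be a bounded operator from $L^2(\Omega,\R^n)$ to a Banach space, such that $\norm{\nB\mu}{H^{-1}}\le C\|A\mu\|$ for all $\mu$. Then there exists $c>0$ such that $\norm{\mu}{L^2}\le c\|A\mu\|$ on $N(A)^\perp$.
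\end{theorem}

The first assertion is \cite[Theorem 3.1]{BKS}. The second has the same proof and applies directly to $A_T$.

\subsection{Stability of the reconstruction}

\begin{corollary}
Under \eqref{eq:H}, the operator $A_T:L^2\to H^{-1}$ has closed range. Moreover, there exists $c>0$ such that, if $\tilde T\in L^\infty$ and $\mu,\tilde\mu\in L^2$ satisfy $A_T\mu=f$ and $A_{\tilde T}\tilde\mu=\tilde f$, then
\[
\dist_{L^2}\big(\tilde\mu-\mu,N(A_T)\big)\le c\big(\norm{\tilde f-f}{H^{-1}}+\norm{\tilde T-T}{L^\infty}\norm{\tilde\mu}{L^2}\big).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:dom}, Theorem \ref{theo:main} applies to $A=A_T$. Use it on the component of $\tilde\mu-\mu$ orthogonal to $N(A_T)$, together with
\[
A_T(\tilde\mu-\mu)=\tilde f-f+\sum_\ell\partial_\ell\big((\tilde T_\ell-T_\ell)\tilde\mu\big).\qedhere
\]
\end{proof}

Since $T$ is linear in the strains, this gives Corollary 3.2 and Theorem 3.3 of \cite{BKS}.

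\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

The domain $\Omega$ is a finite union of open sets $\omega$, each of which satisfies
\begin{equation}\label{eq:cone}
\omega+K\subset\Omega\quad\text{for some compact convex set $K\ni0$ with nonempty interior.}
\end{equation}
Indeed, near a boundary point, $\Omega$ lies above the graph of an $L$-Lipschitz function, $L>0$. We take for $\omega$ the part of $\Omega$ in a small ball around that point, and $K=\{L|y'|\le y_d\le h\}$ with $h$ small. Near an interior point, two small balls will do. Compactness of $\overline\Omega$ gives a finite cover.

Fix such a pair $(\omega,K)$ and a smooth function $\phi$ supported in $K$ with $\int\phi=1$. Set $\phi_t:=t^{-d}\phi(\cdot/t)$ and
\[
M_r\mu(x):=\int_\Omega\phi_r(y-x)\,\mu(y)\,dy,\qquad x\in\omega .
\]

\begin{lemma}\label{lem:key}
There is a constant $C=C(\phi,p,d)$ such that, for all $\mu\in L^2(\Omega,\R^n)$ and $0<r\le1$,
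\[
\norm{\mu-M_r\mu}{L^2(\omega)}\le C\norm{\nB\mu}{H^{-1}(\Omega)}+Cr^{1-d/p}\norm{B}{L^p(\Omega)}\norm{\mu}{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
Put $\psi(y):=y\,\phi(y)$ and $\psi_t:=t^{-d}\psi(\cdot/t)$. Differentiation gives $\dv\psi_t=-\partial_t\phi_t$. For $0<\e<r$, the vector field $w:=\int_\e^r\psi_t\,dt$ is smooth and supported in $K$, and it satisfies
\begin{align}
\dv w&=\phi_\e-\phi_r,\label{eq:a}\\
|\xi|\,|\widehat w(\xi)|&\le|\xi|\int_\e^r|\widehat\psi(t\xi)|\,dt\le C\int_0^\infty\frac{|\xi|\,dt}{(1+t|\xi|)^2}\le C,\label{eq:b}\\
\norm{w}{L^{p'}}&\le\norm{\psi}{L^{p'}}\int_0^rt^{-d/p}\,dt=Cr^{1-d/p}.\label{eq:c}
\end{align}
Here \eqref{eq:b} holds because $\widehat\psi$ is a Schwartz function, and \eqref{eq:c} uses $p>d$.

Let $g\in C_c^\infty(\omega,\R^n)$ and $V_j:=w_j*g$. By \eqref{eq:cone}, $V_j\in C_c^\infty(\Omega,\R^n)$. Plancherel's theorem with \eqref{eq:b}, and Young's inequality with \eqref{eq:c}, give
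\[
\norm{\nabla V}{L^2}\le C\norm{g}{L^2},\qquad\norm{V}{L^q}\le Cr^{1-d/p}\norm{g}{L^2}.
\]
We insert $V$ into \eqref{eq:weak}. By \eqref{eq:a} and H\"older's inequality,
\begin{align*}
\int_\Omega\mu\cdot(\phi_\e*g-\phi_r*g)&=-\langle\nB\mu,V\rangle+\sum_j\int_\Omega B_j\mu\cdot V_j\\
&\le C\big(\norm{\nB\mu}{H^{-1}}+r^{1-d/p}\norm{B}{L^p}\norm{\mu}{L^2}\big)\norm{g}{L^2}.
\end{align*}
As $\e\to0$, the left-hand side tends to $\int_\omega(\mu-M_r\mu)\cdot g$. Taking the supremum over $\norm{g}{L^2}\le1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $A$ be as in the statement; the choice $A=\nB$ gives \eqref{eq:main}. If the estimate fails, there are $\mu_k\in N(A)^\perp$ with $\norm{\mu_k}{L^2}=1$ and $A\mu_k\to0$. In particular $\nB\mu_k\to0$. A subsequence converges weakly, and its limit lies in $N(A)\cap N(A)^\perp=\{0\}$.

For fixed $r$, weak convergence gives $M_r\mu_k\to0$ at every point of $\omega$, while $|M_r\mu_k|\le\norm{\phi_r}{L^2}$. Hence $M_r\mu_k\to0$ in $L^2(\omega)$ by dominated convergence, and Lemma \ref{lem:key} yields
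\[
\limsup_{k\to\infty}\norm{\mu_k}{L^2(\omega)}\le Cr^{1-d/p}\norm{B}{L^p}.
\]
Letting $r\to0$ shows that $\mu_k\to0$ in $L^2(\omega)$. Finitely many sets $\omega$ cover $\Omega$, so this contradicts $\norm{\mu_k}{L^2(\Omega)}=1$.
\end{proof}

\begin{remark}
For $x\in\omega$ we have $\phi(\cdot-x)\in C_c^\infty(\Omega)$, so $|M_1\mu(x)|\le C\norm{\mu}{H^{-1}}$. Lemma \ref{lem:key} with $B=0$ and $r=1$ therefore proves Ne\v{c}as' inequality \eqref{eq:necas}.
\end{remark}

\begin{remark}
For $d\ge3$, Theorem \ref{theo:main} remains true at the endpoint $B\in L^d$. Indeed, \eqref{eq:cont} then holds with $L^d$ in place of $L^p$. Apply Lemma \ref{lem:key} to a bounded field $B'$ with $\norm{B-B'}{L^d}\le\delta$. The upper limit above is then at most $C\delta+Cr^{1-d/p}\norm{B'}{L^p}$, and we let $r\to0$, then $\delta\to0$.
\end{remark}

\section{The null space and conservative tensor fields}\label{sec:kernel}

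We now recover the characterization of $\dim N(\nB)$ given in \cite[Section 4]{BKS}. The regularity bootstrap, the interior and boundary unique continuation arguments, and the Gram matrix lemma used there are replaced by a single inequality.

\subsection{A Harnack inequality}

Taking logarithms is a familiar device in proofs of Harnack inequalities \cite{Moser}. For uniqueness in the same system with merely integrable coefficients, see \cite{LNP}. Below, $C_0$ is the constant of Morrey's inequality, recalled in Appendix \ref{app}.

\begin{proposition}\label{prop:harnack}
Let $B\in L^p$, and let $\mu\in W^{1,1}_{\rm loc}(\Omega,\R^n)$ satisfy $\nabla\mu+B\cdot\mu=0$ almost everywhere. Then $\mu\in W^{1,p}(\Omega)\subset C^0(\overline\Omega)$ and
\[
\max_{\overline\Omega}|\mu|\le e^{C_0\norm{B}{L^p}}\min_{\overline\Omega}|\mu| .
\]
\end{proposition}

\begin{proof}
For $\delta>0$, set $h:=\frac12\log(\delta^2+|\mu|^2)$. By the chain rule, $h\in W^{1,1}_{\rm loc}$ and
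\[
\partial_jh=-\frac{\mu\cdot B_j\mu}{\delta^2+|\mu|^2},\qquad\text{so that}\quad|\nabla h|\le|B| .
\]
Morrey's inequality gives $\delta^2+|\mu(x)|^2\le e^{2C_0\norm{B}{L^p}}(\delta^2+|\mu(y)|^2)$ for almost all $x,y$. Thus $\mu$ is bounded, $\nabla\mu=-B\cdot\mu\in L^p$, and $\mu$ is continuous on $\overline\Omega$. The inequality now holds for all $x,y$, and we let $\delta\to0$.
\end{proof}

The proposition applies to every $\mu\in N(\nB)$, since then $\nabla\mu=-B\cdot\mu\in L^1$. This has an immediate consequence.

\begin{corollary}\label{cor:eval}
For each $x\in\overline\Omega$, the map $\mu\mapsto\mu(x)$ is injective on $N(\nB)$. In particular, $\dim N(\nB)\le n$.
\end{corollary}

\subsection{The case of continuous tensor fields}

Let $B$ be continuous on $\overline\Omega$. For a path $\gamma\in C^1([0,1],\Omega)$ and $v\in\R^n$, put $R^\gamma v:=\varphi(1)$, where
\begin{equation}\label{eq:ode}
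\varphi'=-\sum_j\gamma_j'\,B_j(\gamma)\,\varphi,\qquad\varphi(0)=v .
\end{equation}

\begin{definition}[\cite{BKS}]
Let $E^x$ be the space of vectors $v$ such that, among paths starting at $x$, the vector $R^\gamma v$ depends only on $\gamma(1)$. The field $B$ is \emph{$k$-conservative} if $\dim E^x=k$ for all $x\in\Omega$.
\end{definition}

\begin{theorem}\label{theo:cont}
For every $x\in\Omega$, the map $\mu\mapsto\mu(x)$ is an isomorphism from $N(\nB)$ onto $E^x$. Hence $B$ is $k$-conservative if and only if $\dim N(\nB)=k$.
\end{theorem}

\begin{proof}
An element $\mu$ of $N(\nB)$ has continuous gradient $-B\cdot\mu$. So $\mu\circ\gamma$ solves \eqref{eq:ode} with $v=\mu(\gamma(0))$, and $\mu(x)\in E^x$. Injectivity is Corollary \ref{cor:eval}.

Conversely, given $v\in E^x$, define $\mu(y):=R^\gamma v$ for any path $\gamma$ from $x$ to $y$; in particular $\mu(x)=v$. Reparametrizing a path so that its velocity vanishes at both ends does not change $R^\gamma$, and such paths can be concatenated in $C^1$. It follows that $\mu$ solves the differential equation in \eqref{eq:ode} along every segment $[y,z]\subset\Omega$. Gr\"onwall's lemma gives
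\[
|\mu(z)-\mu(y)|\le\big(e^{\norm{B}{L^\infty}|z-y|}-1\big)|\mu(y)|,
\]
so $\mu$ is continuous. Segments parallel to the axes give $\partial_j\mu=-B_j\mu$, so $\mu\in C^1(\Omega)$. By Proposition \ref{prop:harnack}, $\mu$ is bounded, and thus belongs to $N(\nB)$.
\end{proof}

\subsection{The case of tensor fields in $L^p$}

\begin{definition}[\cite{BKS}]
A field $B\in L^p$ is \emph{at least $k$-conservative} if it is an $L^p$ limit of fields that are continuous on $\overline\Omega$ and $k'$-conservative with $k'\ge k$. It is \emph{$k$-conservative} if, in addition, it is not at least $(k+1)$-conservative.
\end{definition}

\begin{theorem}
A field $B\in L^p$ is $k$-conservative if and only if $\dim N(\nB)=k$.
\end{theorem}

\begin{proof}
By Theorem \ref{theo:cont}, it suffices to show that $\dim N(\nB)\ge k$ if and only if $B$ is a limit of continuous fields $B'$ with $\dim N(\nabla_{\!B'})\ge k$. The case $k=0$ is the density of continuous fields, so let $k\ge1$.

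If $\mu\in N(\nabla_{\!B'})\cap N(\nB)^\perp$, then \eqref{eq:main} and \eqref{eq:cont} give $\norm{\mu}{L^2}\le cC\norm{B-B'}{L^p}\norm{\mu}{L^2}$. For $B'$ close to $B$ this forces $\mu=0$. The orthogonal projection onto $N(\nB)$ is then injective on $N(\nabla_{\!B'})$, whence $\dim N(\nB)\ge\dim N(\nabla_{\!B'})$.

For the converse, we use the correction of \cite{BKS} in matrix form. Let $U\in W^{1,p}(\Omega,\R^{n\times k})$ have as columns $k$ independent elements of $N(\nB)$. By Corollary \ref{cor:eval}, $U$ has rank $k$ at every point of $\overline\Omega$. Choose fields smooth on $\overline\Omega$ such that $B^\e\to B$ in $L^p$ and $U_\e\to U$ in $W^{1,p}$, hence uniformly. For small $\e$, the left inverses $U_\e^+:=(U_\e^\top U_\e)^{-1}U_\e^\top$ are continuous and uniformly bounded. Set
\[
B_j':=B_j^\e-\big(\partial_jU_\e+B_j^\e U_\e\big)U_\e^+ .
\]
Then $\partial_jU_\e+B_j'U_\e=0$, so $\dim N(\nabla_{\!B'})\ge k$. The bracket tends to $\partial_jU+B_jU=0$ in $L^p$, so $B'\to B$.
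\end{proof}

\section{Concluding remarks}

The closed range theorem follows from the three properties \eqref{eq:a}--\eqref{eq:c} of one explicit kernel. The domain enters the argument only through the finite cover \eqref{eq:cone}. The coefficient $B$ enters only through the integrability of $t^{-d/p}$ at the origin, which accounts for the condition $p>d$. As in \cite{BKS}, the constant in \eqref{eq:main} is not explicit, although the one in Lemma \ref{lem:key} can be computed from $\phi$.

\appendix
\section{Morrey's inequality}\label{app}

We recall the classical statement used in Section \ref{sec:kernel}; see \cite{AF}. On a bounded connected Lipschitz domain, and for $d<p<\infty$, the space $W^{1,p}(\Omega)$ embeds into $C^0(\overline\Omega)$ and contains $C^\infty(\overline\Omega)$ as a dense subspace. Together with the Poincar\'e--Wirtinger inequality, the embedding provides $C_0=C_0(\Omega,p)$ such that
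\[
|h(x)-h(y)|\le C_0\norm{\nabla h}{L^p(\Omega)},\qquad h\in W^{1,p}(\Omega),\quad x,y\in\overline\Omega .
\]
The same bound holds for almost all $x,y$ if we only know that $h\in W^{1,1}_{\rm loc}(\Omega)$ and $\nabla h\in L^p(\Omega)$. To see this, apply it to $\max(-M,\min(h,M))\in W^{1,p}(\Omega)$ and let $M\to\infty$.

\end{document}
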